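\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\sign}{\mathrm{sign}}

\begin{document}

\title{Majority and Plurality Have Asymptotically Minimal Fourier Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60E15, 60G15, 42C10, 49Q20}
\keywords{Gaussian, Fourier tail, majority, plurality, calculus of variations}

\begin{abstract}
We prove that the least Hermite weight above degree $d$ of a partition of Gaussian space into $m$ sets of given measures is attained in dimension $m-1$, for every $d$.  More generally, this holds for the problem of maximizing any nonincreasing weighted sum of the Hermite levels.  The proof computes the second variation along translations, and it requires neither a positive kernel nor any regularity of the sets.  We deduce that simplicial partitions have asymptotically the smallest tail as $d\to\infty$, uniformly in the dimension.  The case $m=2$ gives the sharp constant in Bourgain's tail bound: a balanced Boolean function with small influences has Fourier weight at least $((2/\pi)^{3/2}-o(1))d^{-1/2}$ above degree $d$, matching the majority function.  So Kalai's conjecture on low-degree weight, which is known to fail for $d=3$, is true asymptotically.  We also prove it exactly for $d=2$.
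\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

A basic question in the analysis of Boolean functions is how much of the Fourier weight of $f\colon\{-1,1\}^{N}\to\{-1,1\}$ can lie in low degrees, if $f$ has mean zero and no variable has a large influence.  Write $W^{>d}[f]$ for the sum of the squared Fourier coefficients of degree greater than $d$.  The majority function satisfies
\begin{equation}\label{maj}
\lim_{N\to\infty}W^{>d}[\mathrm{Maj}_{N}]=\big((2/\pi)^{3/2}+o(1)\big)d^{-1/2},\qquad d\to\infty;
\end{equation}
see \cite[Section 5.3]{odonnell14}.  Bourgain \cite{bourgain02} proved the lower bound $d^{-1/2-o(1)}$ for all such $f$.  Kindler, Kirshner and O'Donnell \cite{kindler18} obtained the correct order $c\,d^{-1/2}$, with a constant $c$ that is not sharp.  For another proof, see \cite{eldan22}.

Bounds of this kind are used in hardness of approximation and in the theory of metric embeddings \cite{khot05}.  They also arise in social choice, where Kalai \cite{kalai02} conjectured an exact result: among odd functions invariant under a transitive group of permutations of the voters, majority has the largest weight in degrees at most $d$, in the limit $N\to\infty$.  This holds for $d=1$ \cite{khot07}.  Mossel, O'Donnell and Oleszkiewicz \cite{mossel10} disproved it for $d=3$.  Their Majority is Stablest Theorem does show that majority minimizes the averages $\sum_{d}\rho^{d}W^{>d}[f]$ for $0<\rho<1$.  However, this does not identify the minimum of any single term.  To our knowledge, it has remained open whether the constant in \eqref{maj} is the smallest possible.  We show that it is, and we prove the corresponding result for plurality.

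The invariance principle of \cite{mossel10} moves the question to $\R^{n}$ with the Gaussian measure, whose density is
$$\gamma_{n}(x):=(2\pi)^{-n/2}e^{-\|x\|^{2}/2},\qquad x\in\R^{n}.$$
For $f\in L_{2}(\gamma_{n})$, let $W^{k}[f]$ be the squared norm of the degree $k$ part of the Hermite expansion of $f$, and let $W^{>d}[f]:=\sum_{k>d}W^{k}[f]$.  For vector-valued $f$ we sum over the coordinates.  Two features make the Gaussian problem difficult.  The dimension $n$ may be arbitrarily large compared with $d$.  Also, the projection onto degrees at most $d$ has an oscillating kernel, so the symmetrization behind Borell's inequality \cite{borell85} does not apply.

Our approach comes from Heilman's work on Gaussian minimal bubbles \cite{heilman18}.  There it is shown that a partition into $m$ sets with least Gaussian surface area depends on at most $m-1$ variables, since any other direction of translation preserves the measures to first order and has a negative second variation.  That argument builds on \cite{colding12,mcgonagle15,barchiesi17}, and translations are also central in \cite{milman22}.  Heilman and Tarter \cite{heilman21} carried it over to noise stability.  Our first observation is that the argument uses only one property of the functional: higher Hermite degrees receive smaller weights.

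\begin{remark}
All sets and functions below are measurable.  Section \ref{secone} is an informal explanation, and no proof depends on it.
\end{remark}

\subsection{Low-Degree Weight of One Set}\label{secone}

Let $a_{0}>a_{1}>\cdots>0$, and let $T$ multiply the degree $k$ part of a function by $a_{k}$.  Suppose $\Omega\subset\R^{n}$ maximizes $\langle 1_{\Omega},T1_{\Omega}\rangle$ among sets of a given Gaussian measure.  The first variation says that $g:=T1_{\Omega}$ is constant on $\partial\Omega$.  If $\sigma$ is the surface measure of $\partial\Omega$, then the second variation for a measure-preserving normal velocity $h$ is twice
\begin{equation}\label{inf1}
\langle h\sigma,T(h\sigma)\rangle-\int_{\partial\Omega}\|\nabla g\|h^{2}\gamma_{n}\,d\sigma.
\end{equation}
Let $\nu$ be the exterior unit normal.  Translation in the direction $\theta\in\R^{n}$ has velocity $h=\langle\theta,\nu\rangle$, and then $h\sigma=-\partial_{\theta}1_{\Omega}$.  Differentiation lowers the Hermite degree by one.  So $\partial_{\theta}T=T^{+}\partial_{\theta}$, where $T^{+}$ has the multipliers $a_{k+1}$.  Therefore
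\begin{equation}\label{inf2}
T^{+}(h\sigma)=-\partial_{\theta}g=\|\nabla g\|\,h\qquad\mbox{on }\partial\Omega.
\end{equation}
Equation \eqref{inf2} takes the place of the eigenfunction identity $L\langle\theta,\nu\rangle=\langle\theta,\nu\rangle$ in \cite{heilman18}.  It turns \eqref{inf1} into $\langle h\sigma,(T-T^{+})(h\sigma)\rangle$, which is positive unless $h=0$.  The translation preserves the measure to first order when $\theta$ is orthogonal to $\int_{\Omega}x\gamma_{n}(x)dx$.  So $\Omega$ is invariant in all of these directions, and it is one-dimensional.

\subsection{Low-Degree Weight of Multiple Sets}

Fix $m\geq2$ and $v=(v_{1},\ldots,v_{m})$ with $v_{i}>0$ and $\sum_{i}v_{i}=1$.  Let $e_{1},\ldots,e_{m}$ be the standard basis of $\R^{m}$, and let $\Delta_{m}$ be its convex hull.  Define
$$\K_{n}(v):=\Big\{f\colon\R^{n}\to\Delta_{m}\,\colon\,\int_{\R^{n}}f(x)\gamma_{n}(x)dx=v\Big\}.$$
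We identify a partition $\Omega_{1},\ldots,\Omega_{m}$ of $\R^{n}$ with the function $(1_{\Omega_{1}},\ldots,1_{\Omega_{m}})$.

\begin{prob}[\textbf{Minimal Tail Problem}]\label{prob1}
Given $d\geq1$, find
$$\T_{d}(v):=\inf\big\{W^{>d}[f]\colon n\geq1,\ f\in\K_{n}(v)\mbox{ is a partition}\big\}.$$
\end{prob}

The Gaussian surface area of $\Omega\subset\R^{n}$ is $P(\Omega):=\int_{\partial^{*}\Omega}\gamma_{n}\,d\mathcal{H}^{n-1}$, where $\partial^{*}\Omega$ is the reduced boundary.  We set $P(\Omega):=\infty$ if $\Omega$ does not have locally finite perimeter.  A partition of $\R^{m-1}$ is \textbf{simplicial} if
$$\Omega_{i}=y+\{x\colon\langle x,z_{i}\rangle=\max_{j}\langle x,z_{j}\rangle\},\qquad1\leq i\leq m,$$
where $y\in\R^{m-1}$ and $z_{1},\ldots,z_{m}$ are the vertices of a centered regular simplex.  Let $\I(v):=\frac{1}{2}\sum_{i}P(\Omega_{i})$ for the simplicial partition with measures $v$.  When $m=2$, this partition consists of two half lines meeting at a point $p$, and $\I(v)=\gamma_{1}(p)$.

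The following statement is the part of Kalai's conjecture that could survive the counterexample of \cite{mossel10}, written for $m$ sets.

\begin{conj}[\textbf{Asymptotic Form of Kalai's Conjecture}]\label{conj1}
If $f\in\K_{m-1}(v)$ is simplicial, then $\T_{d}(v)/W^{>d}[f]\to1$ as $d\to\infty$.
\end{conj}

For a sequence $a=(a_{k})_{k\geq0}$, define $F_{a}(f):=\sum_{k\geq0}a_{k}W^{k}[f]$.

\begin{theorem}[\textbf{Dimension Reduction for Monotone Multipliers}]\label{thm1}
Let $a_{0}\geq a_{1}\geq\cdots$ with $a_{k}\to0$.
\begin{itemize}
\item[(i)] Suppose $a$ is strictly decreasing and $a_{k}\leq C\rho^{k}$ for some $C$ and some $\rho<1$.  Then every maximizer $f$ of $F_{a}$ on $\K_{n}(v)$ is a function of the projection of $x$ onto the span of
$$\int_{\R^{n}}xf_{1}(x)\gamma_{n}(x)dx,\ \ldots,\ \int_{\R^{n}}xf_{m}(x)\gamma_{n}(x)dx.$$
This span has dimension at most $m-1$.
\item[(ii)] In general, $\sup_{n\geq1}\sup_{f\in\K_{n}(v)}F_{a}(f)$ is attained by a partition of $\R^{m-1}$.
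\end{itemize}
In particular, for every $d$, Problem \ref{prob1} has a minimizer in $\R^{m-1}$.
\end{theorem}

The case $a_{k}=\rho^{k}$ is the dimension reduction of \cite{heilman21}.  With the dimension bounded, we can let $d\to\infty$, and the tail becomes a multiple of surface area.

\begin{theorem}[\textbf{Sharp Gaussian Tail Bound}]\label{thm2}
Conjecture \ref{conj1} holds, and
$$\lim_{d\to\infty}\sqrt{d}\;\T_{d}(v)=\frac{2}{\pi}\,\I(v).$$
Moreover, any sequence of minimizers of Problem \ref{prob1} in $\R^{m-1}$ with $d\to\infty$ has a subsequence converging in $L_{2}(\gamma_{m-1})$ to a simplicial partition.
\end{theorem}

Since $W^{>d}[2\cdot1_{\Omega}-1]=2W^{>d}[(1_{\Omega},1_{\Omega^{c}})]$, the case $m=2$ says the following.  If $u\colon\R^{n}\to\{-1,1\}$ has the same Gaussian mean as $\sign(x_{1}-p)$, then
\begin{equation}\label{scalar}
W^{>d}[u]\geq\Big(\frac{4}{\pi}\gamma_{1}(p)-o(1)\Big)d^{-1/2},
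\end{equation}
where $o(1)$ depends only on $d$ and $p$.  When $p=0$, the constant is $(2/\pi)^{3/2}$.

Now let $X$ be a finite probability space.  A function $f$ on $X^{N}$ has an orthogonal (Efron--Stein) decomposition $f=\sum_{S\subset\{1,\ldots,N\}}f_{S}$, which is the Fourier expansion when $X=\{-1,1\}$.  Define
$$W^{>d}[f]:=\sum_{|S|>d}\|f_{S}\|^{2},\qquad\Inf_{j}^{\leq d}[f]:=\sum_{S\ni j,\ |S|\leq d}\|f_{S}\|^{2}.$$
If $\|f\|\leq1$ and $f$ is invariant under a transitive group of permutations of the coordinates, then $\Inf_{j}^{\leq d}[f]\leq d/N$.  So the next two results cover the functions in Kalai's conjecture.

\begin{cor}[\textbf{Majority and Plurality Have Minimal Tails}]\label{cor1}
Let $\epsilon>0$.  For every $d\geq d_{0}(v,\epsilon)$ there is $\eta=\eta(d,v,\epsilon,X)>0$ with the following property.  If $f\colon X^{N}\to\{e_{1},\ldots,e_{m}\}$ has $\E f=v$ and $\max_{j}\Inf_{j}^{\leq d}[f]\leq\eta$, then
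$$W^{>d}[f]\geq\Big(\frac{2}{\pi}\I(v)-\epsilon\Big)d^{-1/2}.$$
When $X=\{1,\ldots,m\}$ and $v$ are uniform, the plurality function shows that the constant is sharp.  In particular, the sharp constant for mean zero functions $\{-1,1\}^{N}\to\{-1,1\}$ is $(2/\pi)^{3/2}$.
\end{cor}

\begin{cor}[\textbf{Kalai's Conjecture in Degree Two}]\label{cor2}
If $u\colon\R^{n}\to\{-1,1\}$ has Gaussian mean zero, then $W^{1}[u]+W^{2}[u]\leq2/\pi$.  Consequently, a mean zero function $f\colon\{-1,1\}^{N}\to\{-1,1\}$ with $\max_{j}\Inf_{j}^{\leq2}[f]\leq\eta$ has weight at most $2/\pi+o(1)$ in degrees at most $2$, as $\eta\to0$.
\end{cor}

\subsection{Organization}

\begin{itemize}
\item Section \ref{secred} proves Theorem \ref{thm1}, using the variation formulas of Section \ref{secvar}.
\item Section \ref{sectail} proves Theorem \ref{thm2}, using the lower bounds of Sections \ref{secsign} and \ref{secarea}.
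\item Sections \ref{secdisc} and \ref{sectwo} prove Corollaries \ref{cor1} and \ref{cor2}.
\end{itemize}
Notation and quoted results are collected in Section \ref{secpre}.  In Section \ref{secconc} we describe what remains open.

\section{Preliminaries and Notation}\label{secpre}

For functions on $\R^{n}$, the symbols $\E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the Gaussian measure, unless another space is indicated.  Let $(h_{\alpha})$ be the orthonormal Hermite polynomials, indexed by multi-indices $\alpha$ of degree $|\alpha|=\sum_{i}\alpha_{i}$.  Let $\widehat{f}(\alpha):=\E[fh_{\alpha}]$.  We write
$$D:=\partial/\partial x_{1},\qquad D^{*}:=x_{1}-D.$$
These operators are adjoint.  The operator $D$ lowers $\alpha_{1}$ by one and multiplies by $\sqrt{\alpha_{1}}$, so $D^{*}Dh_{\alpha}=\alpha_{1}h_{\alpha}$.  Given $a$ as in Theorem \ref{thm1}, define $Th_{\alpha}:=a_{|\alpha|}h_{\alpha}$.  Then $F_{a}(f)=\langle f,Tf\rangle$.  The operator $T$ is compact and positive semidefinite, and it commutes with rotations.  In particular,
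\begin{equation}\label{convex}
F_{a}(f+\delta)\geq F_{a}(f)+2\langle\delta,Tf\rangle,\qquad\forall\,f,\delta\in L_{2}(\gamma_{n};\R^{m}).
\end{equation}

\begin{lemma}[\textbf{Existence}]\label{lemexist}
The maximum of $F_{a}$ on $\K_{n}(v)$ is attained by a partition.
\end{lemma}
\begin{proof}
The set $\K_{n}(v)$ is convex and weakly compact, and $F_{a}$ is convex and weakly continuous on it.  So the maximum is attained at an extreme point $f$.  If $f$ is not a partition, there are $i\neq j$ and $\epsilon>0$ such that $f_{i},f_{j}\geq\epsilon$ on a set of positive measure.  Split this set into two parts $A,A'$ of equal measure.  Then $f\pm\epsilon(1_{A}-1_{A'})(e_{i}-e_{j})\in\K_{n}(v)$, a contradiction.
\end{proof}

The next lemma is a standard case of Kantorovich duality.

\begin{lemma}[\textbf{Duality}]\label{lemdual}
Let $g\in L_{2}(\gamma_{n};\R^{m})$.  There is $c\in\R^{m}$ such that
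$$\max_{f\in\K_{n}(v)}\langle f,g\rangle=\E\max_{i}(g_{i}-c_{i})+\sum_{i}c_{i}v_{i}.$$
Every maximizer $f$ has $f_{i}=0$ almost everywhere on $\{g_{i}-c_{i}<\max_{j}(g_{j}-c_{j})\}$.
\end{lemma}
\begin{proof}
Denote the right side by $J(c)$.  For any $c$ and any $f\in\K_{n}(v)$ we have $\langle f,g\rangle\leq J(c)$, with equality exactly when $f$ has the stated vanishing property.  The function $J$ is convex and invariant under adding multiples of $(1,\ldots,1)$.  It is coercive modulo these, since all $v_{i}>0$.  Let $c$ minimize $J$.  Let $Y$ be the compact convex set of the means of all $\Delta_{m}$-valued functions with the vanishing property.  The directional derivative of $J$ at $c$ in the direction $b$ is $\max_{y\in Y}\langle b,v-y\rangle$.  This is nonnegative for all $b$, so $v\in Y$.
\end{proof}

We quote three results.

\begin{theorem}[\textbf{Gaussian Multi-Bubble Theorem}, {\cite{milman22}}]\label{thmmn}
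For each $v$ there is a simplicial partition in $\K_{m-1}(v)$.  Every partition in $\K_{m-1}(v)$ satisfies $\frac{1}{2}\sum_{i}P(\Omega_{i})\geq\I(v)$, with equality only if it is simplicial up to null sets.
\end{theorem}

For $m=2$, this is the Gaussian isoperimetric inequality on the line.

\begin{lemma}[{\cite{ledoux94}}]\label{lemledoux}
If $\Omega\subset\R^{n}$ is a convex polyhedron and $0<\rho<1$, then
$$\sum_{k\geq1}(1-\rho^{k})W^{k}[1_{\Omega}]\leq\frac{\arccos\rho}{\sqrt{2\pi}}\,P(\Omega).$$
\end{lemma}

\begin{theorem}[\textbf{Invariance Principle}, {\cite{mossel10}, \cite[Section 3]{isaksson12}}]\label{thminv}
Let $Q\colon X^{N}\to\R^{m}$ have degree at most $d$, with $\E\|Q\|^{2}\leq1$ and $\max_{j}\Inf_{j}^{\leq d}[Q]\leq\eta$.  Write $Q$ as a multilinear polynomial in orthonormal bases of the mean zero functions of each coordinate.  Let $\widetilde{Q}$ be obtained by replacing these basis functions with independent standard Gaussians.  Then every $1$-Lipschitz $\zeta\colon\R^{m}\to\R$ satisfies
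$$|\E\zeta(Q)-\E\zeta(\widetilde{Q})|\leq\omega(\eta),$$
where $\omega$ depends only on $d,m,X$, and $\omega(\eta)\to0$ as $\eta\to0$.
\end{theorem}

Finally, a bounded function $g$ on $\R$ has \textbf{bandwidth} $B$ if its distributional Fourier transform is supported in $[-B,B]$.  Such a function is real analytic, and it satisfies Bernstein's inequality $\|g^{(j)}\|_{\infty}\leq B^{j}\|g\|_{\infty}$ \cite[Chapter 11]{boas54}.

\section{First and Second Variation}\label{secvar}

In this section $a$ satisfies the hypotheses of Theorem \ref{thm1}(i), and $f$ maximizes $F_{a}$ on $\K_{n}(v)$.  Let $g:=Tf$.

Since $a$ decays exponentially, any product of partial derivatives and multiplications by coordinates, composed with $T$, is bounded on $L_{2}(\gamma_{n})$.  By the Sobolev embedding, $g$ is smooth, and $T$ turns $L_{2}(\gamma_{n})$ convergence into locally uniform convergence.

By \eqref{convex}, $f$ maximizes $\langle\cdot,g\rangle$ on $\K_{n}(v)$.  Let $c$ be given by Lemma \ref{lemdual}, and define
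$$G:=g-c,\qquad M:=\max_{i}G_{i}.$$
Then $f_{i}=0$ almost everywhere on $\{G_{i}<M\}$.

\begin{lemma}[\textbf{First Variation}]\label{lemfirst}
We have $\langle f,D^{*}G\rangle=0$ and $\langle f,D^{*}(x_{1}G)\rangle=0$.
\end{lemma}
\begin{proof}
The function $M$ is locally Lipschitz, and $\nabla G_{i}=\nabla M$ almost everywhere on $\{G_{i}=M\}$.  Let $\chi$ be either $1$ or $x_{1}$.  Since $\sum_{i}f_{i}=1$,
$$\sum_{i}f_{i}\,D^{*}(\chi G_{i})=D^{*}(\chi M)\qquad\mbox{almost everywhere.}$$
The right side has Gaussian integral zero, by integration by parts.
\end{proof}

Let $f^{(s)}(x):=f(x_{1}+s,x_{2},\ldots,x_{n})$ for $s\in\R$.

\begin{lemma}[\textbf{Second Variation along a Translation}]\label{lemsecond}
Assume that $\E[x_{1}f]=0$.  Let $b:=\E[(x_{1}^{2}-1)f]\in\R^{m}$, and let
\begin{equation}\label{zdef}
Z:=\sum_{\alpha\colon\alpha_{1}\geq1}\alpha_{1}\,(a_{|\alpha|-1}-a_{|\alpha|})\,\|\widehat{f}(\alpha)\|^{2}.
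\end{equation}
Then, as $s\to0$,
$$\E f^{(s)}=v+\frac{s^{2}}{2}b+O(|s|^{3}),\qquad F_{a}(f^{(s)})=F_{a}(f)+s^{2}\big(Z+\langle c,b\rangle\big)+O(|s|^{3}).$$
\end{lemma}
\begin{proof}
For a polynomial $h$, a change of variables and a Taylor expansion in $s$ give
$$\E[f^{(s)}h]=\E\big[f\,e^{sx_{1}-s^{2}/2}\,h(x_{1}-s,x_{2},\ldots,x_{n})\big]=\sum_{j\geq0}\frac{s^{j}}{j!}\,\E[f\,(D^{*})^{j}h].$$
The choice $h=1$ proves the first expansion.  Define $T^{1/2}D^{j}$ by its action on Hermite coefficients.  Its operator norm satisfies
$$\|T^{1/2}D^{j}\|^{2}\leq\sup_{k\geq0}a_{k}\frac{(k+j)!}{k!}\leq Cj!\sum_{k\geq0}\binom{k+j}{j}\rho^{k}=\frac{Cj!}{(1-\rho)^{j+1}}.$$
So $T^{1/2}f^{(s)}=\sum_{j}s^{j}T^{1/2}D^{j}f/j!$, and this series converges absolutely in $L_{2}(\gamma_{n})$.  Taking the squared norm,
\begin{equation}\label{expand}
\begin{aligned}
F_{a}(f^{(s)})&=F_{a}(f)+2s\langle f,D^{*}g\rangle\\
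&\qquad+s^{2}\Big(\sum_{\alpha_{1}\geq1}\alpha_{1}a_{|\alpha|-1}\|\widehat{f}(\alpha)\|^{2}+\langle f,(D^{*})^{2}g\rangle\Big)+O(|s|^{3}).
\end{aligned}
\end{equation}
The first identity of Lemma \ref{lemfirst} gives $\langle f,D^{*}g\rangle=\langle c,\E[x_{1}f]\rangle=0$.  In the second identity, use $x_{1}g=Dg+D^{*}g$ and $D^{*}x_{1}=x_{1}^{2}-1$ to get
$$\langle f,(D^{*})^{2}g\rangle=\langle c,b\rangle-\langle f,D^{*}Dg\rangle=\langle c,b\rangle-\sum_{\alpha}\alpha_{1}a_{|\alpha|}\|\widehat{f}(\alpha)\|^{2}.$$
Substitute these into \eqref{expand}.
\end{proof}

The translation changes the measures by $O(s^{2})$.  We restore them by moving mass between coordinates of $f^{(s)}$ near points where two coordinates of $G$ are tied.

\begin{lemma}[\textbf{Restoring the Measures}]\label{lemrestore}
Assume that $\E[x_{1}f]=0$, and let $\epsilon>0$.  For all sufficiently small $s$ there is a function $\delta_{s}$ with
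$$f^{(s)}+\delta_{s}\in\K_{n}(v),\qquad|\langle\delta_{s},Tf^{(s)}-c\rangle|\leq\epsilon s^{2}.$$
\end{lemma}
\begin{proof}
Let $K_{i}$ be the support of the measure $f_{i}(x)dx$.  These sets are closed and nonempty, and they cover $\R^{n}$.  So the graph on $\{1,\ldots,m\}$ that joins $i$ and $j$ when $K_{i}\cap K_{j}\neq\emptyset$ is connected.  Fix a spanning tree of this graph.

The vector $v-\E f^{(s)}$ has coordinate sum zero, and it is $O(s^{2})$ by Lemma \ref{lemsecond}.  After orienting the edges of the tree in a way that depends on $s$, we can therefore write
$$v-\E f^{(s)}=\sum_{i\to j}t_{ij}(e_{j}-e_{i}),\qquad t_{ij}\geq0,\qquad\sum_{i\to j}t_{ij}\leq C_{0}s^{2},$$
with $C_{0}>0$ independent of $s$ and $\epsilon$.

By continuity, $G_{i}=M$ on $K_{i}$.  So for each edge $\{i,j\}$ of the tree there is a ball $B_{ij}$, centered at a point of $K_{i}\cap K_{j}$, on which $|G_{i}-G_{j}|\leq\epsilon/(2C_{0})$.  Define
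$$\delta_{s}:=\sum_{i\to j}t_{ij}\,\frac{f^{(s)}_{i}1_{B_{ij}}}{\E[f^{(s)}_{i}1_{B_{ij}}]}\,(e_{j}-e_{i}).$$
As $s\to0$ we have $f^{(s)}\to f$ in $L_{2}(\gamma_{n})$, so the denominators have positive limits.  Thus $\delta_{s}$ removes only a fraction $O(s^{2})$ of each coordinate of $f^{(s)}$, and $f^{(s)}+\delta_{s}\in\K_{n}(v)$ for small $s$.  Also $Tf^{(s)}-c\to G$ uniformly on the balls.  So for small $s$, the coordinates $i$ and $j$ of $Tf^{(s)}-c$ differ by at most $\epsilon/C_{0}$ on $B_{ij}$.  The estimate follows.
\end{proof}

\section{Dimension Reduction}\label{secred}

\begin{proof}[Proof of Theorem \ref{thm1}]
We first prove (i).  The $m$ vectors $\E[xf_{i}]$ sum to zero, so their span has dimension at most $m-1$.  Let $\theta$ be a unit vector orthogonal to all of them.  After a rotation, $\theta=(1,0,\ldots,0)$, so that $\E[x_{1}f]=0$.

Let $\epsilon>0$, and take $\delta_{s}$ from Lemma \ref{lemrestore}.  By Lemma \ref{lemsecond}, $\E\delta_{s}=-s^{2}b/2+O(|s|^{3})$.  The maximality of $f$, together with \eqref{convex} and Lemma \ref{lemsecond}, gives
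\begin{align*}
F_{a}(f)\geq F_{a}(f^{(s)}+\delta_{s})
&\geq F_{a}(f^{(s)})+2\langle c,\E\delta_{s}\rangle+2\langle\delta_{s},Tf^{(s)}-c\rangle\\
&\geq F_{a}(f)+s^{2}(Z-2\epsilon)+O(|s|^{3}).
\end{align*}
So $Z\leq2\epsilon$ for all $\epsilon>0$.  Since $a$ is strictly decreasing, \eqref{zdef} shows that $\widehat{f}(\alpha)=0$ whenever $\alpha_{1}\geq1$.  That is, $f$ is invariant under translations by multiples of $\theta$.  This proves (i).

For (ii), let $a^{(j)}_{k}:=a_{k}1_{k\leq j}+2^{-j-k}$.  Each sequence $a^{(j)}$ satisfies the hypotheses of (i).  Hence, for all $n\geq m-1$,
$$\max_{\K_{n}(v)}F_{a^{(j)}}=\max_{\K_{m-1}(v)}F_{a^{(j)}}.$$
On $\K_{n}(v)$ we have $\sum_{k}W^{k}[f]\leq1$, so $|F_{a}-F_{a^{(j)}}|\leq\sup_{k}|a_{k}-a_{k}^{(j)}|$, which tends to zero.  So the same equality holds for $F_{a}$.  Smaller $n$ are covered by adding variables on which $f$ does not depend.  Lemma \ref{lemexist} completes the proof of (ii).

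Finally, take $a_{k}=1_{k\leq d}$.  Every partition satisfies $W^{>d}[f]=1-F_{a}(f)$, which gives the last assertion.
\end{proof}

\section{The Cost of a Sign Change}\label{secsign}

At the length scale $d^{-1/2}$, a polynomial of degree $d$ looks like a function of bandwidth $1$.  We now find the least error with which such a function can pass from $-1$ to $1$.  This is the source of the constant in \eqref{scalar}.

\begin{lemma}[\textbf{Optimal Transition}]\label{lemtrans}
Let $g\colon\R\to\R$ be bounded with bandwidth $1$, and suppose $g(t)\to\pm1$ as $t\to\pm\infty$.  Then
$$\int_{\R}(1-|g(t)|)^{2}dt\geq\frac{4}{\pi}.$$
\end{lemma}
\begin{proof}
We may assume that the integral is finite.  Since $g$ is analytic, it has finitely many zeros, and it changes sign an odd number of times.

Suppose first that $g$ changes sign once, say at $0$.  Then $r:=\sign-g$ satisfies $r^{2}=(1-|g|)^{2}$ almost everywhere, and $r'=2\delta_{0}-g'$.  So the Fourier transform $\int r(t)e^{-i\xi t}dt$ equals $2/(i\xi)$ for $|\xi|>1$.  By Plancherel's theorem,
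$$\int_{\R}r^{2}\,dt\geq\frac{1}{2\pi}\int_{|\xi|>1}\frac{4}{\xi^{2}}\,d\xi=\frac{4}{\pi}.$$

Otherwise, fix three distinct zeros of $g$.  Let $S:=\|g\|_{\infty}\geq1$, so that $|g^{(j)}|\leq S$ for all $j$.  We estimate the integral separately on $\{|g|<1\}$ and on $\{|g|>1\}$.

Let $0<\epsilon<1$.  Suppose a component $(y,z)$ of the bounded open set $\{|g|<\epsilon\}$ contains exactly $j\geq1$ of the three zeros, say $t_{1},\ldots,t_{j}$.  The remainder formula for Lagrange interpolation gives $|g(t)|\leq(S/j!)\prod_{i}|t-t_{i}|$.  Multiplying the bounds at $t=y$ and $t=z$,
$$\epsilon^{2}\leq\Big(\frac{S}{j!}\Big)^{2}\prod_{i=1}^{j}(t_{i}-y)(z-t_{i})\leq\Big(\frac{S}{j!}\Big)^{2}\Big(\frac{z-y}{2}\Big)^{2j}.$$
So $z-y\geq2(j!\,\epsilon/S)^{1/j}$.  For $j=1,2,3$ and $0\leq x\leq7/15$ we have $(j!\,x)^{1/j}\geq jx$, since $7/15<\sqrt{2}/3<1/2$.  Hence $z-y\geq2j\min(\epsilon/S,7/15)$.  Summing over the components, the set $\{|g|<\epsilon\}$ has length at least $6\min(\epsilon/S,7/15)$.  By the layer cake formula,
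$$\int_{\{|g|<1\}}(1-|g|)^{2}dt\geq A(S):=\int_{0}^{1}12(1-\epsilon)\min\Big(\frac{\epsilon}{S},\frac{7}{15}\Big)d\epsilon=\frac{2}{S}\Big(1-\Big(1-\frac{7S}{15}\Big)_{+}^{3}\Big).$$

If $S>1$, then $|g|$ attains its maximum at some $t_{*}$, and $|g(t_{*}+t)|\geq S-St^{2}/2$.  Therefore, for all $S\geq1$,
$$\int_{\{|g|>1\}}(|g|-1)^{2}dt\geq B(S):=\int_{\R}\Big(S-1-\frac{St^{2}}{2}\Big)_{+}^{2}dt=\frac{16}{15}(S-1)^{2}\sqrt{\frac{2(S-1)}{S}}.$$
The function $A$ is nonincreasing and $B$ is nondecreasing.  We get the following bounds.
$$
\begin{array}{ll}
1\leq S\leq1.5\colon&A(S)+B(S)\geq A(1.5)>1.297,\\
1.5\leq S\leq1.8\colon&A(S)+B(S)\geq A(1.8)+B(1.5)>1.106+0.217,\\
1.8\leq S\leq3\colon&A(S)+B(S)\geq A(3)+B(1.8)>0.666+0.643,\\
S\geq3\colon&A(S)+B(S)\geq B(3)>4.
\end{array}
$$
Each of these exceeds $4/\pi<1.274$.
\end{proof}

\section{Tails and Surface Area}\label{secarea}

This section bounds the tail from below by surface area, in a fixed dimension.  The scheme of blowing up and slicing is the usual one for phase transition energies; see e.g.\ \cite{alberti98}.  Since our kernel changes sign, Lemma \ref{lemtrans} replaces the rearrangement that normally identifies the optimal profile.  Below, $d$ runs through some sequence of integers tending to infinity.

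\begin{lemma}[\textbf{Lower Bound on the Line}]\label{lemline}
Let $u_{d}\colon\R\to\{-1,1\}$, and let $p_{d}$ be real polynomials of degree at most $d$.  For $U\subset\R$ define
$$\mathcal{E}_{d}(U):=\sqrt{d}\int_{U}(u_{d}-p_{d})^{2}\gamma_{1}\,dx,$$
and assume that $\mathcal{E}_{d}(\R)\leq L<\infty$.  Then a subsequence of $(u_{d})$ converges in $L_{2}(\gamma_{1})$ to a $\{-1,1\}$-valued step function $u$, whose set of jumps $J(u)$ is locally finite.  Along this subsequence, for every open $U\subset\R$,
$$\liminf_{d\to\infty}\mathcal{E}_{d}(U)\geq\frac{4}{\pi}\sum_{x\in J(u)\cap U}\gamma_{1}(x).$$
\end{lemma}
\begin{proof}
In this proof all norms are taken with respect to Lebesgue measure, and $d$ is large.

\emph{Step 1: replacing the polynomial.}  The functions $\psi_{k}:=h_{k}\sqrt{\gamma_{1}}$ are orthonormal, and $2\psi_{k}'=\sqrt{k}\,\psi_{k-1}-\sqrt{k+1}\,\psi_{k+1}$.  So differentiation maps the span of $\psi_{0},\ldots,\psi_{k}$ into the span of $\psi_{0},\ldots,\psi_{k+1}$, with norm at most $\sqrt{k+1}$.  Since $\|p_{d}\sqrt{\gamma_{1}}\|_{2}\leq2$, the function $\Psi_{d}(t):=(p_{d}\sqrt{\gamma_{1}})(t/\sqrt{d})$ satisfies
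$$\|\Psi_{d}^{(j)}\|_{2}\leq2d^{1/4}(1+j/d)^{j/2},\qquad\forall\,j\geq0.$$
Let $B_{d}:=1+d^{-1/4}$, and let $G_{d}$ be obtained by restricting the Fourier transform of $\Psi_{d}$ to $[-B_{d},B_{d}]$.  Taking $j=\lfloor\sqrt{d}\rfloor$ gives
$$\|\Psi_{d}-G_{d}\|_{2}\leq B_{d}^{-j}\|\Psi_{d}^{(j)}\|_{2}\leq2\sqrt{e}\,d^{1/4}B_{d}^{-j}\to0.$$
Define $w_{d}(t):=\sqrt{\gamma_{1}(t/\sqrt{d})}\leq1$ and $R_{d}(t):=G_{d}(t)-u_{d}(t/\sqrt{d})w_{d}(t)$.  Then
\begin{equation}\label{rd}
\int_{\sqrt{d}\,U}R_{d}^{2}\,dt=\mathcal{E}_{d}(U)+o(1),\qquad\|R_{d}\|_{2}^{2}\leq L+1,\qquad|R_{d}|\geq\big|\,|G_{d}|-w_{d}\big|.
\end{equation}
Fix a Schwartz function $K$ whose Fourier transform is $1$ on $[-2,2]$.  Since $G_{d}=K*G_{d}$,
$$\|G_{d}\|_{\infty}\leq S:=\|K\|_{1}+\|K\|_{2}\sqrt{L+1}.$$
Here $S\geq1$, and $\|G_{d}'\|_{\infty}\leq2S$ by Bernstein's inequality.

\emph{Step 2: compactness.}  Fix an integer $\ell\geq1$.  Let $I_{d}:=[-\ell\sqrt{d},\ell\sqrt{d}]$ and $w:=\sqrt{\gamma_{1}(\ell+1)}$.  Within distance $w/(4S)$ of a zero of $G_{d}$ in $I_{d}$, we have $|G_{d}|\leq w/2$ and hence $|R_{d}|\geq w/2$.  By \eqref{rd}, any $1$-separated set of zeros in $I_{d}$ has size bounded independently of $d$.

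Choose a maximal such set for each $d$.  Pass to a subsequence along which its size is constant and each distance between its points either stays bounded or tends to infinity.  Grouping the points that stay at bounded distance, we obtain $r<\infty$, $q\geq0$ and points $t_{d}^{1}<\cdots<t_{d}^{q}$ of $I_{d}$ such that
\begin{itemize}
\item $t_{d}^{i+1}-t_{d}^{i}\to\infty$ for each $i<q$;
\item every zero of $G_{d}$ in $I_{d}$ lies in $\bigcup_{i}[t_{d}^{i}-r,t_{d}^{i}+r]$.
\end{itemize}
On each complementary interval in $I_{d}$, the function $G_{d}$ has a constant sign.  Passing to a further subsequence, we may assume that these signs do not depend on $d$, that $t_{d}^{i}/\sqrt{d}\to x^{i}$, and that $G_{d}(t_{d}^{i}+\cdot)$ converges locally uniformly for each $i$.

At points of $I_{d}$ where $u_{d}(t/\sqrt{d})\neq\sign\,G_{d}(t)$, we have $|R_{d}|\geq w$.  These points form a set of bounded length, which has length $O(d^{-1/2})$ in the variable $x=t/\sqrt{d}$.  So $u_{d}$ converges in $L_{1}(-\ell,\ell)$ to a step function $u$ with jumps among the $x^{i}$.  A diagonal argument in $\ell$ gives convergence in $L_{2}(\gamma_{1})$.

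\emph{Step 3: the cost of a jump.}  Let $x\in J(u)$, and take $\ell>|x|$.  For some $i$ with $x^{i}=x$, the signs of $G_{d}$ on the two intervals adjacent to $[t_{d}^{i}-r,t_{d}^{i}+r]$ are different.  The lengths of both intervals tend to infinity.  Let
$$g:=\lim_{d\to\infty}G_{d}(t_{d}^{i}+\cdot)/\sqrt{\gamma_{1}(x)}.$$
Then $g$ is bounded, and it has bandwidth $1$ because $B_{d}\to1$.  If $V$ is any neighborhood of $x$, then \eqref{rd} and Fatou's lemma give
$$\gamma_{1}(x)\int_{\R}(1-|g|)^{2}dt\leq\liminf_{d\to\infty}\mathcal{E}_{d}(V)\leq L.$$
Since $g$ is Lipschitz, it follows that $|g(t)|\to1$ as $|t|\to\infty$.  By the choice of $i$, the limits of $g$ at $\pm\infty$ are opposite.  Lemma \ref{lemtrans}, applied to $g$ or $-g$, gives $\liminf_{d}\mathcal{E}_{d}(V)\geq(4/\pi)\gamma_{1}(x)$.  Now sum over disjoint neighborhoods in $U$ of any finite subset of $J(u)\cap U$.
\end{proof}

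\begin{lemma}[\textbf{Lower Bound in a Fixed Dimension}]\label{lemspace}
Fix $n$, and let $\Omega^{d}\subset\R^{n}$ satisfy $\sup_{d}\sqrt{d}\,W^{>d}[1_{\Omega^{d}}]<\infty$.  Along a subsequence, $1_{\Omega^{d}}$ converges in $L_{2}(\gamma_{n})$ to the indicator of a set $\Omega$, and
$$\liminf_{d\to\infty}\sqrt{d}\,W^{>d}[1_{\Omega^{d}}]\geq\frac{1}{\pi}P(\Omega).$$
\end{lemma}
\begin{proof}
Let $u_{d}:=2\cdot1_{\Omega^{d}}-1$, and let $p_{d}$ be its projection onto the polynomials of degree at most $d$.  Consider the measures $\mu_{d}:=\sqrt{d}(u_{d}-p_{d})^{2}\gamma_{n}\,dx$.  Their total masses are $4\sqrt{d}\,W^{>d}[1_{\Omega^{d}}]\leq L$, for some $L$.

For a unit vector $\theta$ and $y\in\theta^{\perp}$, the restriction of $p_{d}$ to the line $y+\R\theta$ is a polynomial of degree at most $d$.  Let $\mathcal{E}_{d}^{y}(U)$ be the quantity of Lemma \ref{lemline} on this line, integrated over the part of the line lying in $U\subset\R^{n}$.  Then
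$$\mu_{d}(U)=\int_{\theta^{\perp}}\mathcal{E}_{d}^{y}(U)\gamma_{n-1}(y)dy.$$

We first prove compactness.  Given $A,\epsilon>0$, there are $k,d_{0}$ such that every $u\colon\R\to\{-1,1\}$ with $\sqrt{d}\,W^{>d}[u]\leq A$ for some $d\geq d_{0}$ satisfies $W^{>k}[u]\leq\epsilon$.  Otherwise we would obtain a sequence contradicting the compactness in Lemma \ref{lemline}.  Apply this on the lines parallel to the $i$th axis.  Those with $\mathcal{E}_{d}^{y}(\R^{n})>A$ have Gaussian measure at most $L/A$.  So, for $d\geq d_{0}$,
$$\sum_{\alpha\colon\alpha_{i}>k}\widehat{u}_{d}(\alpha)^{2}\leq\epsilon+L/A,\qquad\forall\,1\leq i\leq n.$$
Only finitely many $\alpha$ have all entries at most $k$.  Since $A$ and $\epsilon$ are arbitrary, $(u_{d})$ is precompact in $L_{2}(\gamma_{n})$.  Pass to a subsequence with $\sum_{d}\|u_{d}-u\|^{2}<\infty$, where $u=2\cdot1_{\Omega}-1$.  Then, for each $\theta$, the restrictions of $u_{d}$ to almost every line $y+\R\theta$ converge in $L_{2}(\gamma_{1})$ to the restriction $u^{y}$ of $u$.

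Fix $\theta$, an open set $U$, and $\epsilon>0$.  By Fatou's lemma, $\liminf_{d}(\mathcal{E}_{d}^{y}(U)+\epsilon\mathcal{E}_{d}^{y}(\R^{n}))$ is finite for almost every $y$.  Apply Lemma \ref{lemline} along a subsequence that realizes this lower limit.  Integrating in $y$ and letting $\epsilon\to0$, we get
\begin{equation}\label{slice}
\liminf_{d\to\infty}\mu_{d}(U)\geq\frac{4}{\pi}\int_{\theta^{\perp}}\ \sum_{x\in J(u^{y})\colon y+x\theta\in U}\gamma_{n}(y+x\theta)\,dy.
\end{equation}
By the slicing theorems for functions of bounded variation \cite[Section 3.11]{ambrosio00}, the finiteness of the right side for $U=\R^{n}$ and all $\theta$ implies that $\Omega$ has locally finite perimeter.  Moreover, the integral in \eqref{slice} equals $\int_{U\cap\partial^{*}\Omega}|\langle\nu,\theta\rangle|\gamma_{n}\,d\mathcal{H}^{n-1}$, where $\nu$ is the unit normal.  In particular $P(\Omega)<\infty$.

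Finally, given $\epsilon>0$, choose finitely many disjoint compact sets $C_{i}\subset\partial^{*}\Omega$ and unit vectors $\theta_{i}$, such that $|\langle\nu,\theta_{i}\rangle|\geq1-\epsilon$ on $C_{i}$ and $\bigcup_{i}C_{i}$ has Gaussian surface measure at least $(1-\epsilon)P(\Omega)$.  Sum \eqref{slice} over disjoint open neighborhoods of the $C_{i}$, using the direction $\theta_{i}$ for $C_{i}$.  This gives $\liminf_{d}\mu_{d}(\R^{n})\geq(4/\pi)(1-\epsilon)^{2}P(\Omega)$, and we let $\epsilon\to0$.
\end{proof}

\begin{lemma}[\textbf{Tail of a Polyhedron}]\label{lempoly}
If $\Omega$ is a convex polyhedron with nonempty interior and $\Omega\neq\R^{n}$, then $\sqrt{d}\,W^{>d}[1_{\Omega}]\to P(\Omega)/\pi$ as $d\to\infty$ through all integers.
\end{lemma}
\begin{proof}
Let $\tau_{d}:=W^{>d}[1_{\Omega}]$.  By Lemma \ref{lemledoux}, as $\rho\to1^{-}$,
\begin{equation}\label{abel}
\sum_{d\geq0}\rho^{d}\tau_{d}=\frac{1}{1-\rho}\sum_{k\geq1}(1-\rho^{k})W^{k}[1_{\Omega}]\leq(1+o(1))\frac{P(\Omega)}{\sqrt{\pi(1-\rho)}}.
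\end{equation}
Lemma \ref{lemspace}, applied to a constant sequence of sets, gives $\liminf_{d}\sqrt{d}\,\tau_{d}\geq P(\Omega)/\pi$.  Since $\sum_{d\geq1}\rho^{d}d^{-1/2}\sim\sqrt{\pi/(1-\rho)}$, it follows that \eqref{abel} is an asymptotic equality.  The sequence $\tau_{d}$ is monotone, so the Tauberian theorem for power series \cite[XIII.5, Theorem 5]{feller71} gives $\tau_{d}\sim P(\Omega)d^{-1/2}/(\sqrt{\pi}\,\Gamma(1/2))$.
\end{proof}

\section{Proof of the Sharp Tail Bound}\label{sectail}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $f\in\K_{m-1}(v)$ be simplicial.  Applying Lemma \ref{lempoly} to each of its sets,
\begin{equation}\label{upper}
\limsup_{d\to\infty}\sqrt{d}\,\T_{d}(v)\leq\lim_{d\to\infty}\sqrt{d}\,W^{>d}[f]=\frac{2}{\pi}\I(v).
\end{equation}
By Theorem \ref{thm1}, for every $d$ there is a partition $\Omega_{1}^{d},\ldots,\Omega_{m}^{d}$ of $\R^{m-1}$ that minimizes Problem \ref{prob1}.  Consider any sequence of such minimizers with $d\to\infty$.  By \eqref{upper}, Lemma \ref{lemspace} applies to each of the $m$ sets, in the fixed dimension $m-1$.  So a subsequence converges to a partition $\Omega_{1},\ldots,\Omega_{m}$ in $\K_{m-1}(v)$.  Along this subsequence, by Theorem \ref{thmmn},
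$$\liminf_{d\to\infty}\sqrt{d}\,\T_{d}(v)\geq\frac{1}{\pi}\sum_{i=1}^{m}P(\Omega_{i})\geq\frac{2}{\pi}\I(v).$$
The original sequence was arbitrary, so together with \eqref{upper} this proves the limit formula and Conjecture \ref{conj1}.  It also forces equality in Theorem \ref{thmmn}, so $\Omega_{1},\ldots,\Omega_{m}$ is simplicial.
\end{proof}

\section{Proof of the Discrete Tail Bound}\label{secdisc}

The transfer to product spaces follows \cite{khot07,mossel10}.

\begin{lemma}\label{lemtransfer}
Fix $d,v,X$.  If $f\colon X^{N}\to\{e_{1},\ldots,e_{m}\}$ has $\E f=v$ and $\max_{j}\Inf_{j}^{\leq d}[f]\leq\eta$, then $W^{>d}[f]\geq\T_{d}(v)-o(1)$ as $\eta\to0$, uniformly in $N$ and $f$.
\end{lemma}
\begin{proof}
Let $\Lambda:=1-\|v\|^{2}-\T_{d}(v)$.  By Theorem \ref{thm1}(ii), $\sum_{k=1}^{d}W^{k}[h]\leq\Lambda$ for every $n$ and every $h\in\K_{n}(v)$.

Let $Q:=\sum_{1\leq|S|\leq d}f_{S}$ and $w:=\E\|Q\|^{2}=\E\langle f,Q\rangle$.  The polynomial $\widetilde{Q}$ of Theorem \ref{thminv} has mean zero, degree at most $d$, and squared norm $w$.  Apply Lemma \ref{lemdual} to $\widetilde{Q}$, obtaining a vector $c$ and a maximizer $h\in\K_{n}(v)$.  The function $y\mapsto\max_{i}(y_{i}-c_{i})$ is $1$-Lipschitz.  So
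\begin{align*}
w=\E\langle f,Q\rangle&\leq\E\max_{i}(Q_{i}-c_{i})+\langle c,v\rangle\\
&\leq\E\max_{i}(\widetilde{Q}_{i}-c_{i})+\langle c,v\rangle+\omega(\eta)
=\langle h,\widetilde{Q}\rangle+\omega(\eta)\leq\sqrt{\Lambda w}+\omega(\eta).
\end{align*}
Hence $\sqrt{w}\leq\sqrt{\Lambda}+\sqrt{\omega(\eta)}$.  Since $W^{>d}[f]=1-\|v\|^{2}-w$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{thm2}, we have $\sqrt{d}\,\T_{d}(v)\geq(2/\pi)\I(v)-\epsilon/2$ for $d\geq d_{0}$.  For each such $d$, choose $\eta$ so that the error in Lemma \ref{lemtransfer} is at most $\epsilon/(2\sqrt{d})$.  This proves the bound.

For sharpness, let $\mathrm{Plur}_{N}$ be the plurality of $N$ uniform votes in $\{1,\ldots,m\}$, with a tie decided by the earliest vote for one of the tied candidates.  Its mean is uniform, and its influences tend to zero.  By the central limit theorem, its noise stability $\sum_{S}\rho^{|S|}\|(\mathrm{Plur}_{N})_{S}\|^{2}$ converges to $\sum_{k}\rho^{k}W^{k}[f]$ for each $0\leq\rho<1$, where $f$ is the centered simplicial partition.  These power series have nonnegative coefficients summing to $1$, so each coefficient converges.  Therefore $W^{>d}[\mathrm{Plur}_{N}]\to W^{>d}[f]$, and \eqref{upper} completes the proof.  The last assertion is the case $m=2$, with the normalization of \eqref{scalar}.
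\end{proof}

\section{Proof of the Degree Two Case}\label{sectwo}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Theorem \ref{thm1} with $m=2$ and $a_{k}=1_{k\leq2}$, it suffices to consider a maximizer $u\colon\R\to\{-1,1\}$.  Its projection onto degrees at most $2$ is not constant, since $W^{1}[\sign]=2/\pi>0$.  By \eqref{convex} and Lemma \ref{lemdual}, $u$ is almost everywhere the sign of a nonconstant polynomial of degree at most $2$.

If $\{u=1\}$ is a half line, then $W^{1}[u]+W^{2}[u]=2/\pi$.  Otherwise, after changing the signs of $u$ and $x$ if necessary, $\{u=1\}=(-y,z)$ with $0<y\leq z<\infty$.  Since $u$ has mean zero,
$$\int_{0}^{y}\gamma_{1}\,dx=\int_{z}^{\infty}\gamma_{1}\,dx=:\kappa\leq\frac{1}{4}.$$
The Mills ratio $\int_{z}^{\infty}\gamma_{1}\,dx/\gamma_{1}(z)$ decreases in $z$.  At the point $z_{0}<0.7$ where its numerator is $1/4$, it is less than $1$, because $\gamma_{1}(0.7)>0.3$.  Hence $y\gamma_{1}(y)\leq\kappa\leq\gamma_{1}(z)$.  Computing the first two Hermite coefficients,
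\begin{align*}
\frac{W^{1}[u]+W^{2}[u]}{4}&=\big(\gamma_{1}(y)-\gamma_{1}(z)\big)^{2}+\frac{1}{2}\big(y\gamma_{1}(y)+z\gamma_{1}(z)\big)^{2}\\
&\leq\big(\gamma_{1}(0)-\gamma_{1}(z)\big)^{2}+\frac{1}{2}(1+z)^{2}\gamma_{1}(z)^{2}\\
&=\gamma_{1}(0)^{2}-\gamma_{1}(z)^{2}\Big(2e^{z^{2}/2}-1-\frac{(1+z)^{2}}{2}\Big).
\end{align*}
Since $2e^{z^{2}/2}\geq2+z^{2}$, the last bracket is at least $(1-z)^{2}/2\geq0$.  So $W^{1}[u]+W^{2}[u]\leq4\gamma_{1}(0)^{2}=2/\pi$.  The discrete statement follows from Lemma \ref{lemtransfer}.
\end{proof}

\section{Comments on Fixed Degrees}\label{secconc}

For $m=2$, the argument at the start of Section \ref{sectwo} applies to every $d$.  It shows that Problem \ref{prob1} has a minimizer given by the sign of a polynomial of degree at most $d$ in one variable.  So the exact value in Kalai's problem is determined by an optimization over at most $d$ points of the line.  We have not evaluated it for $d\geq3$.

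The half line is not always the minimizer.  The Hermite coefficients of $\sign(x)$ vanish in even degrees and alternate in sign along the odd degrees.  So if $d\equiv0$ or $3\pmod{4}$, its projection onto degrees at most $d$ has a negative leading coefficient.  Then $\sign(x)$ violates the condition of Lemma \ref{lemdual} for large $|x|$.  Thus Conjecture \ref{conj1} cannot be strengthened to an equality for all large $d$.

Our proof of Theorem \ref{thm2} uses compactness, and it gives no rate of convergence.  It would be interesting to find the second term in the expansion of $\T_{d}(v)$, and to obtain the sharp constant uniformly when some $v_{i}$ tends to zero as $d\to\infty$.

\end{document}
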